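\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Random walk on the symmetric exclusion process\\ without renormalization or regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a nearest-neighbor random walk on $\Z$ whose drift is decided by a particle system in equilibrium, either the simple symmetric exclusion process or a Poisson cloud of independent random walks. Hil\'ario, Kious and Teixeira proved a law of large numbers for all but two densities $\rho_-\le\rho_+$, and a functional central limit theorem outside $[\rho_-,\rho_+]$. We give a short, self-contained proof of their theorem that uses neither multiscale renormalization nor regeneration times. It also removes the exceptional densities: the strong law of large numbers holds at every density, including the critical one.
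\end{abstract}

\section{Introduction}

For a random walk in a random environment, the first two questions are whether it has an asymptotic speed and how it fluctuates around that speed. For static i.i.d.\ environments on $\Z$ the answers are classical \cite{Sol,KKS}. They are harder to obtain when the environment is a conservative particle system. Such a system forgets its past slowly, and a slow walker may meet the same particles many times.

We study two environments, the simple symmetric exclusion process (SSEP) and the Poisson cloud of random walks (PCRW), both in equilibrium with density parameter $\rho\in(0,1)$. At each integer time the walker $X$ steps to the right with probability $p_\bullet$ if its site is occupied and $p_\circ$ if it is empty, where $0<p_\circ\le p_\bullet<1$. Otherwise it steps to the left. We write $\P^\rho$ for the annealed law. Here is a short form of the result, which is stated in full as Theorem~\ref{t:main}.

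\begin{theorem}\label{t:intro}
There is a non-decreasing function $v$ such that $X_n/n\to v(\rho)$, $\P^\rho$-almost surely, for every $\rho\in(0,1)$. If $\rho>\inf\{v>0\}$ or $\rho<\sup\{v<0\}$, then $X$ satisfies a functional central limit theorem with a non-degenerate Brownian limit.
\end{theorem}

Apart from the law of large numbers (LLN) at the two densities $\inf\{v>0\}$ and $\sup\{v<0\}$, this is the main theorem of Hil\'ario, Kious and Teixeira \cite{HKT}. Our main purpose is to give it a simple proof. The external results we use are all classical: the ergodic theorem, Hoeffding's inequality, basic estimates for simple random walks, the de Bruijn--Erd\H{o}s lemma and the martingale invariance principle.

\subsection{Related work}

The proof in \cite{HKT} develops the method of \cite{BHT}. It introduces an upper and a lower speed and runs three multiscale renormalizations, together with an analysis of trapped and threatened points. It imports sprinkled decoupling inequalities from \cite{BT,HHSST}. It then concludes with two different regeneration structures, that of \cite{HS} for the SSEP and that of \cite{HHSST} for the PCRW. Under a ballisticity assumption, the renormalization approach was extended to other environments in \cite{ABHS}.

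Conchon-Kerjan, Kious and Rodriguez \cite{CKR} showed that $v$ is strictly increasing when $p_\circ<p_\bullet$, so that the two exceptional densities coincide. They compare the model with one in which the environment is periodically resampled. Using this comparison across dyadic scales, Conchon-Kerjan and Palaniappan \cite{CP} found another proof of the LLN, valid for a large class of environments outside a countable set of densities. For Poisson clouds, they reduce this set to one point and obtain the central limit theorem (CLT) by means of the regeneration structure of \cite{HHSST}. The LLN at the critical density is listed as open in both \cite{CKR} and \cite{CP}.

Several of our ingredients come from earlier work. The coupled walks and the lateral decoupling are those of \cite{BHT,HKT}. Lemma~\ref{l:sprinkle} is a version of the sprinkling couplings of \cite{HHSST,BT,CKR}. We prove it by viewing discrepancies as a two-type annihilating system, of the kind studied in \cite{BL}. The comparison with i.i.d.\ blocks in Section~\ref{ss:ball} follows \cite{CKR,CP}. The second moment computation in Section~\ref{s:lln} is Kesten's lemma on superconvolutive sequences \cite{Ham}. Subadditivity was used for walks on attractive spin systems in \cite{BH}, and ergodicity was combined with the ordering of paths in \cite{OS}. The martingale approximation is in the tradition of \cite{Gor}, and the lower bound on the variance in that of \cite{WA,NP}. To our knowledge, the reflected walk argument of Section~\ref{s:lln} and the restart argument of Section~\ref{s:clt} are new for this model.

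\subsection{Overview of the proof}

\emph{Speed.} Reflect the walker at the origin and let $R_n$ be its maximum up to time $n$. From time $n$ on, it stays to the left of a second walker reflected at a wall slightly beyond $R_n$. The two walkers use laterally separated regions of space-time, so they are almost independent. Thus $R_n$ is almost subadditive in law, and it has an almost sure speed. If this speed is positive, the reflection eventually stops acting and $X$ has the same speed. If it vanishes on both sides of the origin, $X$ has speed zero.

\emph{Ballisticity.} Suppose that $v(\rho')>0$ and $\rho>\rho'$. After a short time, the environment of density $\rho$ covers a fresh environment of density $\rho'$. Hence $X_n$ essentially dominates a sum of $\sqrt n$ i.i.d.\ variables with positive mean. One scale is enough, because the LLN at $\rho'$ is already known.

\emph{Fluctuations.} For a ballistic walker, $X_{k+s}$ lies between $X_k+cs$ and $X_k+s$ with high probability. Both of these points are ahead of the region that the past has influenced. So the future of $X$ is squeezed between two walks, each almost independent of the past. Taking $s$ polylogarithmic shows that $X_k-vk$ is within a polylogarithmic distance of a martingale. This replaces regeneration, and it treats both environments at once.

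\section{Mathematical setting and main results}

\subsection{Environments}\label{ss:env}

We construct both environments for positive and negative times. In each case $\eta_t(x)$ is the number of particles at $x\in\Z$ at time $t$, and $\lambda$ is its mean.

\emph{The SSEP.} Fix $\gamma>0$. Let $(\eta_0(x))_{x\in\Z}$ be i.i.d.\ Bernoulli variables of mean $\lambda=\rho$. Give each edge an independent Poisson clock of rate $\gamma$ on $\mathbb R$. When a clock rings, the contents of the two endpoints are exchanged. Following the exchanges from $(x,t)$ to time $0$ produces the \emph{stirring path} of $(x,t)$. This is a continuous-time simple random walk run for time $|t|$, and $\eta_t(x)$ is the value of $\eta_0$ at its endpoint.

\emph{The PCRW.} Fix $q\in(0,1)$. Let $(\eta_0(x))_{x\in\Z}$ be i.i.d.\ Poisson variables of mean $\lambda=-\log(1-\rho)$. Give each particle an independent trajectory indexed by $\Z$, whose i.i.d.\ steps equal $-1,0,1$ with probabilities $(1-q)/2,\,q,\,(1-q)/2$.

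In both cases the law of $(\eta_t(x))_{(x,t)\in\Z^2}$ is invariant under translations of $\Z^2$ and under $x\mapsto-x$. We denote by $\nu_\rho$ the product law of $\eta_0$. Environments with densities $\rho'<\rho$ can be coupled so that the first is below the second at all times, by adding particles at time $0$.

\subsection{The random walker}

Fix
\begin{equation}\label{e:p}
0<p_\circ\le p_\bullet<1 .
\end{equation}
Given $\eta$, the walker $(X_n)_{n\ge0}$ is the Markov chain with $X_0=0$ and steps $\pm1$ that moves to the right at time $n$ with probability $p_\bullet$ if $\eta_n(X_n)>0$, and with probability $p_\circ$ otherwise. We write $\P=\P^\rho$ and $\E=\E^\rho$ for the joint law and the corresponding expectation.

\subsection{Main theorems}

\begin{theorem}\label{t:main}
Let the environment be the SSEP or the PCRW, and assume \eqref{e:p}. There is a deterministic non-decreasing function $v\colon(0,1)\to[-1,1]$ such that, for every $\rho\in(0,1)$,
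\[
X_n/n\to v(\rho)\qquad\P^\rho\text{-almost surely.}
\]
Let $\rho_-=\sup\{\rho: v(\rho)<0\}$ and $\rho_+=\inf\{\rho: v(\rho)>0\}$, where $\sup\emptyset=0$ and $\inf\emptyset=1$. For every $\rho\in(0,1)\setminus[\rho_-,\rho_+]$ we have $v(\rho)\neq0$, and there is $\sigma=\sigma(\rho)>0$ such that, under $\P^\rho$,
\begin{equation}\label{e:clt}
\Big(\frac{X_{\lfloor nt\rfloor}-ntv(\rho)}{\sqrt n}\Big)_{t\ge0}\Longrightarrow(\sigma B_t)_{t\ge0}
\end{equation}
in the Skorohod topology, where $B$ is a standard Brownian motion.
\end{theorem}

This contains \cite[Theorem 2.1]{HKT}. We also recover the symmetric case, \cite[Theorem 2.2]{HKT}.

\begin{theorem}\label{t:sym}
On the SSEP with $\rho=1/2$ and $p_\bullet=1-p_\circ$, we have $X_n/n\to0$ almost surely.
\end{theorem}

We do not address the continuity of $v$, or the fluctuations for $\rho\in[\rho_-,\rho_+]$.

\section{Graphical construction and outline of the proof}

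Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the parameters of the model and on the densities under consideration.

\subsection{Coupled random walks}

Let $(U(x,t))_{(x,t)\in\Z^2}$ be i.i.d.\ uniform variables on $[0,1]$, independent of $\eta$. The \emph{arrow} at $(x,t)$ is
\[
\alpha(x,t)=\begin{cases}+1&\text{if }U(x,t)\le p_\circ+(p_\bullet-p_\circ)\1\{\eta_t(x)>0\},\\-1&\text{otherwise.}\end{cases}
\]
For $z=(x,t)\in\Z^2$, set $X^z_0=x$ and $X^z_{n+1}=X^z_n+\alpha(X^z_n,t+n)$. We take $X=X^{(0,0)}$. If $f$ is a function of the arrows, or an event, $\theta_zf$ denotes $f$ evaluated at $\alpha(z+\cdot)$. It has the same law as $f$. For example, $\theta_zX_n=X^z_n-x$.

Let $\omega_x$ consist of $\eta_0(x)$, the variables $U(x,\cdot)$, and either the clock of $\{x,x+1\}$ (SSEP) or the trajectories of the particles located at $x$ at time $0$ (PCRW). The arrows are a translation-equivariant function of the i.i.d.\ sequence $\omega=(\omega_x)_{x\in\Z}$. In particular, they are ergodic under every nontrivial spatial shift.

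\begin{lemma}[Ordering]\label{l:order}
Let $(a_j)$ and $(b_j)$ be paths with steps $\pm1$ such that $b_0-a_0$ is even and non-negative. Suppose that, whenever $a_j=b_j$ and $a$ steps to the right, so does $b$. Then $a_j\le b_j$ for all $j$.
\end{lemma}

\begin{proof}
The difference $b_j-a_j$ is even, changes by at most $2$ at each step, and cannot decrease when it equals $0$.
\end{proof}

The lemma applies to two walks that follow the same arrows. By \eqref{e:p}, it also applies when the two walks use the same $U$ and the environment of $b$ has at least as many particles as that of $a$ at the points visited by $b$.

\subsection{Structure of the proof}

The theorems follow from three propositions.

\begin{proposition}\label{p:lln}
For every $\rho\in(0,1)$ there is a constant $v(\rho)$ such that $X_n/n\to v(\rho)$ almost surely.
\end{proposition}

\begin{proposition}\label{p:ball}
If $v(\rho')>0$ for some $\rho'<\rho$, then there is $u\in(0,1)$ such that
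\begin{equation}\label{e:ball}
\P^\rho(X_n\le un)\le Ce^{-cn^{1/12}}\qquad\text{for all }n\ge1.
\end{equation}
If $v(\rho')<0$ for some $\rho'>\rho$, the same bound holds for $-X$.
\end{proposition}

\begin{proposition}\label{p:clt}
If $X$ or $-X$ satisfies \eqref{e:ball}, then \eqref{e:clt} holds with $\sigma>0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:sym}]
Proposition~\ref{p:lln} gives the LLN. The function $v$ is non-decreasing by Lemma~\ref{l:order} and the monotone coupling of the environments. If $\rho>\rho_+$, there is $\rho'<\rho$ with $v(\rho)\ge v(\rho')>0$, so Propositions~\ref{p:ball} and~\ref{p:clt} apply. The case $\rho<\rho_-$ is symmetric.

In the setting of Theorem~\ref{t:sym}, exchanging particles and holes preserves the law of $\eta$ and reverses the law of each step. So $X$ and $-X$ have the same law, and $v(1/2)=0$.
\end{proof}

\section{Lateral decoupling}

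The following is a variant of \cite[Proposition 4.1]{HKT}. For real $s\ge1$, let
\[
\Lambda^\pm_s=\big\{(x,t)\in\Z^2:\ \pm x\ge s\vee|t|^{2/3}\big\}.
\]

\begin{lemma}\label{l:lateral}
Let $z\in\Z^2$. If $f$ and $g$ take values in $[0,1]$ and are determined by the arrows in $z+\Lambda_s^-$ and $z+\Lambda_s^+$ respectively, then $|\Cov(f,g)|\le Ce^{-c\sqrt s}$.
\end{lemma}

\begin{proof}
We may take $z=0$. Let $\omega'$ be an independent copy of $\omega$. Let $\omega^-$ agree with $\omega$ on $\{x<0\}$ and with $\omega'$ on $\{x\ge0\}$, and define $\omega^+$ in the opposite way. Then $\omega^-$ and $\omega^+$ are independent copies of $\omega$. Hence $|\Cov(f,g)|$ is at most the probability that, for some sign and some $(x,t)\in\Lambda^\pm_s$, the value of $\eta_t(x)$ differs under $\omega$ and $\omega^\pm$.

For the SSEP, this requires the stirring path of $(x,t)$ to visit $0$. For the PCRW, it requires a particle of $\omega$ or $\omega'$ that is on the other half-line at time $0$ to be at $x$ at time $t$. Let $S$ be the displacement of a single stirring path or particle. In both cases, the probability for a given $(x,t)$ is at most
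\[
C\,\P\Big(\max_{0\le r\le|t|}|S_r|\ge|x|\Big)\le C\exp\Big(-\frac{cx^2}{|x|+|t|}\Big)\le Ce^{-c\sqrt{|x|}},
\]
because $|t|\le|x|^{3/2}$. Now sum over $|t|\le|x|^{3/2}$ and $|x|\ge s$.
\end{proof}

\section{Existence of the speed: proof of Proposition \ref{p:lln}}\label{s:lln}

Let $Y$ be the walk started at $(0,0)$ that follows the arrows, except that it always steps to the right when it is at $0$. Let $R_n=\max_{j\le n}Y_j$. By Lemma~\ref{l:order}, $X\le Y$. By the same lemma, for every $x\ge0$ with the parity of $n$,
\begin{equation}\label{e:sub}
R_{n+m}\le R_n\vee\big(x+\theta_{(x,n)}R_m\big)\qquad\text{on the event }\{Y_n\le x\}.
\end{equation}
Indeed, after time $n$ the walk $Y$ stays below the walk started at $(x,n)$ and reflected at $x$.

\begin{lemma}\label{l:max}
There is $r\in[0,1]$ such that, for every $\delta>0$, the numbers $\pi_n=\P(|R_n-rn|>\delta n)$ satisfy $\sum_{k}\pi_{2^km}<\infty$ for every $m\ge1$.
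\end{lemma}

\begin{proof}
Let $n,m\ge1$, $N=n+m$ and $s=\lceil N^{2/3}\rceil$. For $0\le x\le n$, let $x'\in\{x+2s,x+2s+1\}$ have the parity of $n$. On $\{R_n=x\}$, \eqref{e:sub} gives $R_N\le x'+\theta_{(x',n)}R_m$.

The event $\{R_n=x\}$ is determined by the arrows in $[0,x]\times[0,N]$, and $\theta_{(x',n)}R_m$ by those in $[x',\infty)\times[0,N]$. Lemma~\ref{l:lateral} with $z=(x+s,0)$ therefore gives
\[
\P\big(R_n=x,\ \theta_{(x',n)}R_m=y\big)\le\P(R_n=x)\,\P(R_m=y)+Ce^{-c\sqrt s}.
\]
Let $R'$ be an independent copy of $R$. Summing over $x\le n$ and $y\le m$, we get
\begin{equation}\label{e:mom}
\E R_N^j\le\E\big(R_n+R'_m+2s+1\big)^j+C,\qquad j=1,2.
\end{equation}

For $j=1$ this reads $\E R_{n+m}\le\E R_n+\E R_m+C(n+m)^{2/3}$. The de Bruijn--Erd\H{o}s lemma \cite{dBE} states that $a_n/n$ converges in $[-\infty,\infty)$ whenever $a_{n+m}\le a_n+a_m+g(n+m)$, with $g$ positive, increasing and $\sum g(n)/n^2<\infty$. Hence $\E R_n/n$ converges to some $r\in[0,1]$.

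Now take $j=2$ and $m=n$. Since $\E(R_n+R_n')^2=4\E R_n^2-2\Var R_n$, dividing \eqref{e:mom} by $4n^2$ gives
\[
\tfrac12\Var\Big(\frac{R_n}n\Big)\le\E\Big(\frac{R_n}n\Big)^2-\E\Big(\frac{R_{2n}}{2n}\Big)^2+Cn^{-1/3}.
\]
Along $n=2^km$ the difference on the right telescopes, so the variances are summable. Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{l:Y}
Almost surely, $Y_n/n\to r$.
\end{lemma}

\begin{proof}
We first prove convergence along $n=2^km$ for fixed $m$. Since $0\le Y_n\le R_n$, Lemma~\ref{l:max} and the Borel--Cantelli lemma give the upper bound, and they settle the case $r=0$.

Suppose that $r>0$, and let $0<\delta<r/4$. Choose $x\in[(r-4\delta)n,(r-4\delta)n+2)$ with the parity of $n$. If $Y_n\le x$, and both $R_n$ and $\theta_{(x,n)}R_n$ are at most $(r+\delta)n$, then \eqref{e:sub} gives $R_{2n}\le(2r-3\delta)n+2$. For large $n$ this is less than $(r-\delta)2n$. Hence
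\[
\P\big(Y_n\le(r-4\delta)n\big)\le2\pi_n+\pi_{2n},
\]
which is summable along $n=2^km$. This proves the lower bound.

Thus, for each $M$, almost surely $Y_n/n\to r$ along the set $\{2^km:k\ge0,\ M\le m<2M\}$. Consecutive elements of this set have ratio at most $1+1/M$, and $Y$ has steps $\pm1$. So $\limsup|Y_n/n-r|\le2/M$, and we let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lln}]
Suppose that $r>0$. Then $Y$ visits $0$ finitely often, and it follows the arrows after its last visit. So almost surely $X^z_n/n\to r$ for some $z\in\Z^2$. By translation invariance, $\P(X_n/n\to r)>0$. By spatial ergodicity, there are almost surely even integers $y\le0\le y'$ such that $X^{(y,0)}$ and $X^{(y',0)}$ both have speed $r$. The walk $X$ lies between them, so $X_n/n\to r$ almost surely.

Let $\tilde Y\le X$ be the walk that is forced to step to the left at $0$. The arguments above used only translation invariance, ergodicity and Lemma~\ref{l:lateral}, so they also apply to the mirrored arrows $-\alpha(-x,t)$. They show that $\tilde Y_n/n\to-\tilde r$ for some constant $\tilde r\ge0$, and that $X_n/n\to-\tilde r$ if $\tilde r>0$. In the remaining case $r=\tilde r=0$, the bounds $\tilde Y\le X\le Y$ give $X_n/n\to0$.
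\end{proof}

\section{Decay of the probability of moving slowly}

\subsection{Sprinkling}

In this section we run the environments forward in time with a different source of noise, which can drive several configurations at once. The law of each environment is the same as in Section~\ref{ss:env}.
\begin{itemize}
\item SSEP: each \emph{oriented} edge $(x,y)$ has a Poisson clock of rate $\gamma$. When it rings, a particle at $x$ jumps to $y$ if $y$ is empty.
\item PCRW: each $(x,t)$ has an infinite list of i.i.d.\ lazy steps. If there are $j$ particles at $(x,t)$, they make the first $j$ steps of the list.
\end{itemize}

\begin{lemma}\label{l:sprinkle}
Let $\rho'<\rho$. Let $\xi_0\sim\nu_{\rho'}$ and $\eta_0\sim\nu_\rho$ be independent, and let $\xi$ and $\eta$ be driven by the same noise. Then $\P(\xi_t(x)>\eta_t(x))\le Ce^{-ct^{1/3}}$ for all $x$ and all integers $t\ge0$.
\end{lemma}

\begin{proof}
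Put $D=\eta-\xi$, and regard the site $x$ as carrying $|D_t(x)|$ \emph{discrepancies} with the sign of $D_t(x)$. Discrepancies are never created, and they move as follows.

For the SSEP, a discrepancy jumps at rate $\gamma$ to each neighboring site that carries none. Two neighbors of opposite signs annihilate at rate $2\gamma$. We let two neighbors of the same sign swap places at rate $\gamma$, which does not affect $D$.

For the PCRW, the discrepancies at $(x,t)$ make the steps of the list that only one of the two configurations uses. These steps are independent. Then discrepancies of opposite signs on the same site annihilate in pairs, chosen uniformly at random, until a single sign remains.

In both cases, consider two discrepancies of opposite signs. As long as both survive, the difference of their positions moves as a fixed irreducible symmetric random walk with bounded steps, aperiodic in the discrete-time case. At least one of the two has been annihilated by the time this walk hits $0$. Let $\ell$ be a large integer. By the local central limit theorem, the expected time that the walk spends at $0$ before time $\ell^2$ is at least $c\ell$ if it starts in $[-\ell,\ell]$, and at most $C\ell$ if it starts at $0$. So from $[-\ell,\ell]$ it hits $0$ by time $\ell^2$ with probability at least $c$. Therefore, whatever the current configuration,
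\begin{equation}\label{e:pair}
\parbox{0.82\textwidth}{given two discrepancies of opposite signs within distance $\ell$, with probability at least $c$ one of them is annihilated in the next $\ell^2$ units of time.}
\end{equation}

Let $b(t)=\E D_t(0)^-$, and let $\lambda'<\lambda$ be the means of $\xi_t(0)$ and $\eta_t(0)$. The density of discrepancies at time $t$ is $\E|D_t(0)|=\lambda-\lambda'+2b(t)$. By translation invariance, $2(b(t)-b(t'))$ is the expected number of discrepancies at $(0,t)$ that are annihilated by time $t'\ge t$. In particular, $b$ is non-increasing.

At time $t$, form as many disjoint pairs of opposite discrepancies as possible in $I=[1,\ell]$. The number of pairs is $\sum_{x\in I}D_t(x)^--\big(\sum_{x\in I}D_t(x)\big)^-$. With $\bar\lambda=(\lambda+\lambda')/2$, we have
\[
\E\Big(\sum_{x\in I}D_t(x)\Big)^-\le\E\Big(\sum_{x\in I}\xi_t(x)-\bar\lambda\ell\Big)^++\E\Big(\bar\lambda\ell-\sum_{x\in I}\eta_t(x)\Big)^+\le Ce^{-c\ell},
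\]
by Chernoff's bound, since $\xi_t\sim\nu_{\rho'}$ and $\eta_t\sim\nu_\rho$. Applying \eqref{e:pair} to each pair gives
\[
2\ell\big(b(t)-b(t+\ell^2)\big)\ge c\big(\ell b(t)-Ce^{-c\ell}\big).
\]
Hence $b(t+\ell^2)\le(1-c)b(t)+Ce^{-c\ell}$, and $\ell$ iterations give $b(\ell^3)\le Ce^{-c\ell}$. The lemma follows, since $\P(\xi_t(x)>\eta_t(x))\le b(t)$.
\end{proof}

\subsection{Ballisticity: proof of Proposition \ref{p:ball}}\label{ss:ball}

Suppose that $\rho'<\rho$ and $v'=v(\rho')>0$. For large $n$, set
\[
L=\lfloor n^{1/2}\rfloor,\qquad s=\lfloor n^{1/4}\rfloor,\qquad k=\lfloor n/(L+s)\rfloor,\qquad t_i=i(L+s).
\]
At each time $t_i$ with $0\le i<k$, start an environment $\xi^i$ from an independent sample of $\nu_{\rho'}$, and drive it with the same noise as $\eta$. Let $W_i$ be the displacement in $L$ steps of the walker started at $(X_{t_i}-s,\,t_i+s)$ that uses the environment $\xi^i$ and the variables $U$.

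The initial state of $\xi^i$, together with the noise and the variables $U$ from time $t_i$ on, is independent of $(X_{t_i},W_0,\dots,W_{i-1})$. By translation invariance, the $W_i$ are therefore i.i.d., with the law of $X_L$ under $\P^{\rho'}$.

By Lemma~\ref{l:sprinkle} and a union bound, outside an event of probability at most $Cn^2e^{-cs^{1/3}}$,
\[
\xi^i_t(x)\le\eta_t(x)\qquad\text{for all }i<k,\ |x|\le n,\ t_i+s\le t<t_{i+1}.
\]
Since $X_{t_i+s}\ge X_{t_i}-s$, Lemma~\ref{l:order} then gives $X_{t_{i+1}}-X_{t_i}\ge W_i-s$ for every $i<k$. Consequently,
\[
X_n\ge\sum_{i<k}W_i-ks-(L+s).
\]
Here $ks+L+s=o(n)$. Also $k\,\E W_0/n\to v'$, by Proposition~\ref{p:lln} and bounded convergence. As $|W_i|\le L$, Hoeffding's inequality shows that the right-hand side exceeds $v'n/2$ with probability at least $1-e^{-c\sqrt n}$. This proves \eqref{e:ball} with $u=v'/2$.

If $\rho'>\rho$ and $v(\rho')<0$, start the auxiliary walkers at $(X_{t_i}+s,\,t_i+s)$ and reverse the inequalities. \qed

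\section{The central limit theorem: proof of Proposition \ref{p:clt}}\label{s:clt}

We assume that $X$ satisfies \eqref{e:ball}. The other case follows by reflection, because in this section the order in \eqref{e:p} serves only to name the smaller parameter. Write $v=v(\rho)$ and
\[
Z_n=X_n-vn,\qquad w_n=\|Z_n\|_2,\qquad\bar w_n=1+\max_{j\le n}w_j\le1+2n.
\]
Let $\F_k=\sigma(X_0,\dots,X_k)$ and $z_k=(X_k,k)$. The symbol $\varepsilon(s)$ stands for $Ce^{-cs^{1/12}}$, with constants that may change at each occurrence.

\subsection{Restarting the walk}

For $\beta\in(0,1]$, separating the sites with $|x-vk|>\beta^{-1/2}$ from the others and using Markov's inequality, we get
\begin{equation}\label{e:union}
\sum_x\big(\P(X_k=x)\wedge\beta\big)\le(w_k+3)\sqrt\beta\le3\bar w_k\sqrt\beta .
\end{equation}
In particular, $\P(\theta_{z_k}B)\le3\bar w_k\sqrt{\P(B)}$ for every event $B$ determined by the arrows.

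\begin{lemma}\label{l:fresh}
Let $k\ge0$ and $s\ge1$ be integers, and let $A\in\F_k$. Let $f$ be a $[0,1]$-valued function of the paths $X^{(y,s)}$, $y\in[us/2,s]\cap\Z$. Then
\[
\big|\E[\1_A\,\theta_{z_k}f]-\P(A)\,\E f\big|\le\bar w_k\,\varepsilon(s).
\]
\end{lemma}

\begin{proof}
We may assume that $s$ is large. Consider the events
\begin{align*}
G&=\{X_k-X_{k-n}\ge un-us/8\text{ for all }0\le n\le k\},\\
H&=\{X^{(y,s)}_n-y\ge un-us/8\text{ for all }n\ge0\text{ and }y\in[us/2,s]\cap\Z\}.
\end{align*}
Since the steps are $\pm1$, these inequalities can fail only for $n>us/16$. Summing \eqref{e:ball} over such $n$ and over $y$ gives $\P(H^c)\le\varepsilon(s)$. By \eqref{e:union}, it follows that $\P(\theta_{z_k}H^c)\le\bar w_k\varepsilon(s)$. If $G$ fails at $n$, then $\theta_{z_{k-n}}\{X_n\le un\}$ occurs, so \eqref{e:ball} and \eqref{e:union} also give $\P(G^c)\le\bar w_k\varepsilon(s)$. We may therefore replace $A$ by $A\cap G$ and $f$ by $f\1_H$.

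Fix $x$ and put $a=x+\lfloor us/4\rfloor$. On $G\cap\{X_k=x\}$, the position of $X$ at time $k-\tau$ is at most $a-(u\tau+us/8-1)$. On $\theta_{(x,k)}H$, the positions at time $k+\tau$, $\tau\ge s$, of the walks started at $(x+y,k+s)$ are at least $a+u\tau/8$. For large $s$, both of these distances to $a$ are at least $(us/10)\vee\tau^{2/3}$. Hence $A\cap G\cap\{X_k=x\}$ is determined by the arrows in $(a,k)+\Lambda^-_{us/10}$, and $\theta_{(x,k)}(f\1_H)$ by those in $(a,k)+\Lambda^+_{us/10}$.

By Lemma~\ref{l:lateral}, the covariance of these two variables is at most $\varepsilon(s)$ in absolute value. It is also at most $\P(X_k=x)$. Summing over $x$ with \eqref{e:union} completes the proof.
\end{proof}

Let $s_N=\lceil\log^{13}(N+1)\rceil$. Then $\varepsilon(s_N)$ decays faster than every power of $N$, and
\begin{equation}\label{e:s}
\sum_{j\ge0}2^{-j/2}s_{2^jn}\le Cs_n.
\end{equation}

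\begin{lemma}\label{l:moments}
Let $N\ge1$ and $0\le k,m\le N$, and put $\Delta=Z_{k+m}-Z_k$. Then
\begin{align}
\big\|\E[\Delta\mid\F_k]\big\|_4&\le Cs_N,\label{e:first}\\
\big\|\E[\Delta^2\mid\F_k]-w_m^2\big\|_1&\le Cs_N(w_m+s_N).\label{e:second}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Write $s=s_N$, and let $\phi$ be one of the non-decreasing functions $x$, $(x^+)^2$, $-(x^-)^2$. We claim that, for every $A\in\F_k$,
\begin{equation}\label{e:sandwich}
\P(A)\,\E\phi(Z_m-2s)-CN^{-10}\le\E[\1_A\phi(\Delta)]\le\P(A)\,\E\phi(Z_m+2s)+CN^{-10}.
\end{equation}
If $m\le s$ this is clear, since $\Delta$ and $Z_m$ take their values in the same interval of length $2m$.

Let $m>s$, and choose $y\in[us/2,us]$ with the parity of $s$. By \eqref{e:ball} and \eqref{e:union}, we have $y\le X_{k+s}-X_k\le s$ outside an event of probability at most $\bar w_k\varepsilon(s)$. Lemma~\ref{l:order} then gives
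\[
\theta_{z_k}X^{(y,s)}_{m-s}\le X_{k+m}-X_k\le\theta_{z_k}X^{(s,s)}_{m-s}.
\]
Subtract $vm$, apply $\phi$, and use Lemma~\ref{l:fresh} on each of the two bounds. As $|\phi|\le CN^2$ on the relevant range, the errors are at most $CN^3\varepsilon(s)\le CN^{-10}$. Finally, $X^{(y,s)}_{m-s}$ has the law of $y+X_{m-s}\ge X_m-2s$, and $X^{(s,s)}_{m-s}$ has the law of $s+X_{m-s}\le X_m+2s$. This proves \eqref{e:sandwich}.

Let $J_\phi=[\E\phi(Z_m-2s),\E\phi(Z_m+2s)]$. This interval contains $\E\phi(Z_m)$. Take for $A$ the event that $\E[\phi(\Delta)\mid\F_k]$ lies above $J_\phi$, and then the event that it lies below. By \eqref{e:sandwich}, the distance from $\E[\phi(\Delta)\mid\F_k]$ to $J_\phi$ has expectation at most $CN^{-10}$.

For the two quadratic functions, $J_\phi$ has length at most $8s(w_m+2s)$. Taking their difference gives \eqref{e:second}.

For $\phi(x)=x$, the interval has length $4s$ and the distance to it never exceeds $CN$. Hence
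\[
\big\|\E[\Delta\mid\F_k]-\E Z_m\big\|_4\le Cs_N.
\]
With $k=m=N=n$, this gives $|\E Z_{2n}-2\E Z_n|\le Cs_n$. Proposition~\ref{p:lln} implies that $2^{-j}\E Z_{2^jn}\to0$ as $j\to\infty$. Telescoping and using \eqref{e:s}, we obtain $|\E Z_n|\le Cs_n$, and \eqref{e:first} follows.
\end{proof}

\subsection{The variance}

\begin{lemma}\label{l:var}
There is $\sigma>0$ such that $|w_n-\sigma\sqrt n|\le Cs_n$ whenever $n$ is a power of $2$.
\end{lemma}

\begin{proof}
Expanding $(Z_k+\Delta)^2$ and using Lemma~\ref{l:moments}, we get, for $k,m\le N$,
\[
|w_{k+m}^2-w_k^2-w_m^2|\le Cs_N(w_k+w_m+s_N).
\]
Since $|a-b|\le\min\{|a^2-b^2|/b,\ |a^2-b^2|^{1/2}\}$ for $a,b>0$, it follows that
\begin{equation}\label{e:pyth}
\Big|w_{k+m}-\sqrt{w_k^2+w_m^2}\Big|\le Cs_N.
\end{equation}
In particular $|w_{2n}-\sqrt2\,w_n|\le Cs_n$. By \eqref{e:s}, $w_n/\sqrt n$ converges along powers of $2$ to some $\sigma\ge0$, with the stated error.

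Suppose that $\sigma=0$, and let $n$ be a large power of $2$. Then $w_n\le Cs_n$, and \eqref{e:pyth} with $k+m=n$ gives
\begin{equation}\label{e:tube}
\bar w_n\le Cs_n.
\end{equation}
We contradict this by showing that many independent blocks of steps influence $X_n$. Let $\kappa=p_\circ\wedge(1-p_\bullet)$, and let $K$ be the largest integer with $\kappa^K\ge n^{-1/2}$, so that $K$ is of order $\log n$. The variables $V_t=U(X_t,t)$ are i.i.d.\ and uniform. For $k\in\{0,K,2K,\dots\}$ with $k+K\le n$, define
\begin{align*}
E_k^+&=\{V_k,\dots,V_{k+K-2}\le p_\circ,\ V_{k+K-1}\le p_\circ\},\\
E_k^-&=\{V_k,\dots,V_{k+K-2}\le p_\circ,\ V_{k+K-1}>p_\bullet\},
\end{align*}
and $g_k=\1_{E_k^+}/\P(E_k^+)-\1_{E_k^-}/\P(E_k^-)$. The $g_k$ are independent and centered, and $\E g_k^2\le2\sqrt n$.

The increment $X_{k+K}-X_k$ equals $K$ on $E_k^+$ and $K-2$ on $E_k^-$. Each of these events is independent of the family formed by $\eta$ and the variables $U(\cdot,t)$ with $t\notin[k,k+K)$. This family determines $X_k$ and all the walks started at time $k+K$. Hence, with $m=n-k-K$,
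\[
\E[g_kZ_n]=\E[\theta_{z_k}\Gamma],\qquad\text{where }\Gamma=X^{(K,K)}_m-X^{(K-2,K)}_m.
\]
By Lemma~\ref{l:order}, $\Gamma$ is a non-negative even integer. By translation invariance, $\E\Gamma=2$ and $\|\Gamma\|_2\le2+2w_m\le2\bar w_n$. The Cauchy--Schwarz inequality gives $\P(\Gamma>0)\ge\bar w_n^{-2}$. By Lemma~\ref{l:fresh} with $s=K$,
\[
\E[g_kZ_n]\ge2\,\P(\theta_{z_k}\Gamma>0)\ge2\big(\bar w_n^{-2}-\bar w_n\varepsilon(K)\big)\ge\bar w_n^{-2}.
\]
The last step uses \eqref{e:tube} and the fact that $\varepsilon(K)$ decays faster than every power of $\log n$. Bessel's inequality now gives
\[
\bar w_n^2\ge\E Z_n^2\ge\sum_k\frac{\E[g_kZ_n]^2}{\E g_k^2}\ge\frac{\lfloor n/K\rfloor}{2\sqrt n\,\bar w_n^4}.
\]
For large $n$ this contradicts \eqref{e:tube}. So $\sigma>0$.
\end{proof}

\subsection{Conclusion}

We use the following form of the martingale invariance principle \cite{Hel}. For each $n$, let $(d_i)_{0\le i<J}$ be martingale differences for a filtration $(\mathcal G_i)$, all of which may depend on $n$. Suppose that, as $n\to\infty$,
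\begin{equation}\label{e:mart}
\frac1n\sum_{i<\lfloor tJ\rfloor}\E[d_i^2\mid\mathcal G_i]\to\sigma^2t\ \text{ in probability for each }t\in[0,1],\qquad\frac1{n^2}\sum_{i<J}\E d_i^4\to0.
\end{equation}
Then $\big(n^{-1/2}\sum_{i<\lfloor tJ\rfloor}d_i\big)_{t\in[0,1]}$ converges in law to $(\sigma B_t)_{t\in[0,1]}$.

Let $L$ be the power of $2$ in $(n^{1/4}/2,\,n^{1/4}]$. Put $J=\lfloor n/L\rfloor$ and $s=s_n$, so that $s=o(\sqrt L)$. Define
\[
\mathcal G_i=\F_{iL},\qquad M_i=\E[Z_n\mid\mathcal G_i],\qquad d_i=M_{i+1}-M_i,\qquad\Delta_i=Z_{(i+1)L}-Z_{iL}.
\]
By \eqref{e:first},
\begin{equation}\label{e:close}
\|M_i-Z_{iL}\|_4\le Cs\qquad\text{for all }i\le J,
\end{equation}
and thus $\|d_i-\Delta_i\|_4\le Cs$. Since $|\Delta_i|\le2L$, we get $\sum_i\E d_i^4\le CJL^4\le Cn^{7/4}$. This is the second condition in \eqref{e:mart}.

By \eqref{e:second} and Lemma~\ref{l:var}, $\|\E[\Delta_i^2\mid\mathcal G_i]-\sigma^2L\|_1\le Cs\sqrt L$. In particular $\|\Delta_i\|_2\le C\sqrt L$, and so $\|d_i^2-\Delta_i^2\|_1\le Cs\sqrt L$. Therefore
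\[
\sum_{i<J}\big\|\E[d_i^2\mid\mathcal G_i]-\sigma^2L\big\|_1\le Cns/\sqrt L=o(n),
\]
which gives the first condition in \eqref{e:mart}.

It remains to compare $Z$ with $M$. By \eqref{e:close}, $\big\|\max_{i\le J}|M_i-Z_{iL}|\big\|_4\le Cn^{1/4}s=o(\sqrt n)$; this includes the term $M_0$. Moreover, $|X_{\lfloor nt\rfloor}-ntv-Z_{\lfloor tJ\rfloor L}|\le CL=o(\sqrt n)$ uniformly in $t\in[0,1]$. This proves \eqref{e:clt} on $[0,1]$. Replacing $n$ by $nT$ gives it on $[0,T]$ for every integer $T$, and hence on $[0,\infty)$. \qed

\end{document}
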